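\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\II}{\int_0^t\!\!\int_\Omega}
\renewcommand{\div}{\operatorname{div}}

\title{A short proof of the low-Mach-number limit for a two-phase flow with algebraic closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

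\begin{abstract}
Lebot proved that weak solutions of the one-velocity, equal-pressure bi-fluid Navier--Stokes system with well-prepared data converge, at low Mach number, to the strong solution of the non-homogeneous incompressible Navier--Stokes equations. We give a short, self-contained proof. The energy inequality alone puts both phase densities within $O(\eps)$ of their limits, so the volume fraction is a multiple of a conserved mass up to an error $O(\eps)$. One truncated quadratic estimate for this mass and one application of Gronwall's lemma then finish the argument. No compactness theorem, continuation argument or inversion of the closure law is needed. The proof also gives convergence uniformly in time, reaches the endpoint exponent for the densities, and allows pure phases.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider two viscous barotropic fluids which move with the same velocity and are at the same pressure. When the flow is slow compared with sound, each fluid should have constant density, while their proportions continue to vary in space. The limit is thus an incompressible fluid of variable density.

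This limit was justified by Lebot \cite{Lebot}. The difficulty, absent for a single fluid, is that the relative energy does not distinguish two mixtures with the same pressure and different compositions. Our purpose is to prove her theorem by a more direct route.

\subsection{Main result}

Let $\Omega\subset\R^3$ be a smooth bounded domain, let $\mu>0$ and $\lambda+2\mu>0$, and let $\eps\in(0,1]$ be the Mach number. Phase $i\in\{+,-\}$ has density $\rho_i^\eps\ge0$, volume fraction $\alpha_i^\eps\in[0,1]$ and partial mass $R_i^\eps=\alpha_i^\eps\rho_i^\eps$. With $\rho^\eps=R_+^\eps+R_-^\eps$, the system is
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\dt R_i^\eps+\div(R_i^\eps u^\eps)=0,\qquad i=+,-,\\
&\dt(\rho^\eps u^\eps)+\div(\rho^\eps u^\eps\otimes u^\eps)+\eps^{-2}\nabla p^\eps
=\mu\Delta u^\eps+(\mu+\lambda)\nabla\div u^\eps,\\
&p^\eps=(\rho_+^\eps)^{\gamma_+}=(\rho_-^\eps)^{\gamma_-},\qquad
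\alpha_+^\eps+\alpha_-^\eps=1,\qquad u^\eps|_{\partial\Omega}=0 .
\end{aligned}
\right.
\end{equation}
Given $C_0>0$, define the constants $\rho_i=C_0^{1/\gamma_i}$. With $R_i=\alpha_i\rho_i$ and $\rho=R_++R_-$, the limit system is
\begin{equation}\label{lim}
\left\{
\begin{aligned}
&\dt\alpha_++u\cdot\nabla\alpha_+=0,\qquad \alpha_++\alpha_-=1,\\
&\rho(\dt u+u\cdot\nabla u)+\nabla\Pi=\mu\Delta u,\\
&\div u=0,\qquad u|_{\partial\Omega}=0 .
\end{aligned}
\right.
\end{equation}
Initial values carry a subscript $0$. As in \cite{Lebot}, we put
\[
H_i(r|\rho_i)=\frac{r^{\gamma_i}-\rho_i^{\gamma_i}-\gamma_i\rho_i^{\gamma_i-1}(r-\rho_i)}{\gamma_i-1}
\]
and define the energy and two relative entropies by
\begin{align*}
E^\eps&=\frac12\int_\Omega\rho^\eps|u^\eps|^2
+\frac1{\eps^2}\sum_{i=\pm}\int_\Omega\alpha_i^\eps H_i(\rho_i^\eps|\rho_i),\\
\EE_1^\eps&=\frac12\int_\Omega\rho^\eps|u^\eps-u|^2
+\frac1{\eps^2}\sum_{i=\pm}\int_\Omega\alpha_i^\eps H_i(\rho_i^\eps|\rho_i),\\
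\EE_2^\eps&=\sum_{i=\pm}\int_\Omega\Big(R_i^\eps\ln\frac{R_i^\eps}{R_i}-R_i^\eps+R_i\Big).
\end{align*}
Here $a\ln(a/b)$ is $0$ if $a=0$, and $+\infty$ if $a>0=b$.

\begin{theorem}\label{main}
Let $C_0>0$ and $\gamma_\pm\ge2$. Let $(\alpha_+,u,\Pi)$ be a strong solution of \eqref{lim} on $[0,T]$ (Definition~\ref{def-strong}), and let $(\rho_\pm^\eps,\alpha_\pm^\eps,u^\eps)$ be weak solutions of \eqref{sys} (Definition~\ref{def-weak}). Suppose that
\begin{equation}\label{wp}
\EE_1^\eps(0)+\EE_2^\eps(0)\to0\quad\text{as }\eps\to0,
\qquad \sup_\eps\int_\Omega R_{\pm,0}^\eps<\infty .
\end{equation}
Then, for $i=+,-$, as $\eps\to0$,
\begin{align*}
\rho_i^\eps&\to\rho_i&&\text{in }L^\infty(0,T;L^{\gamma_i}(\Omega)),\\
\alpha_i^\eps&\to\alpha_i&&\text{in }L^\infty(0,T;L^2(\Omega)),\\
R_i^\eps&\to R_i&&\text{in }L^\infty(0,T;L^2(\Omega)),\\
u^\eps&\to u&&\text{in }L^2(0,T;H^1_0(\Omega)),\\
\rho^\eps|u^\eps-u|^2&\to0&&\text{in }L^\infty(0,T;L^1(\Omega)).
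\end{align*}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{Lebot}. There, one also assumes $\gamma_+\ne\gamma_-$ and $0<\underline a\le\alpha_{\pm,0}\le\overline a<1$. The first convergence is obtained in $L^\infty(0,T;L^p)$ for $p<\gamma_i$, and the second, third and fifth with time exponent $q<\infty$.
\end{remark}

\begin{remark}
We never evaluate $\EE_2^\eps$ at a positive time. The hypothesis on $\EE_2^\eps(0)$ serves only to give $R_{+,0}^\eps\to R_{+,0}$ in $L^1(\Omega)$, and may be replaced by this convergence.
\end{remark}

\subsection{Survey of previous results}

Global weak solutions of \eqref{sys} were constructed by Novotn\'y and Pokorn\'y \cite{NP} and by Wen \cite{Wen}. For strong solutions of \eqref{lim}, see Salvi \cite{Salvi}.

For one fluid, the incompressible limit of weak solutions is due to Lions and Masmoudi \cite{LM}. As they do, we bound the density fluctuation by the energy and read the smallness of $\div u^\eps$ off a mass equation. The relative energy computation is standard; see Feireisl, Jin and Novotn\'y \cite{FJN}. Coupling it with an $L^2$ estimate for a difference of densities follows the weak--strong uniqueness argument for non-homogeneous fluids in Lions' book \cite[Chapter~2]{Lions}. The chain rule for rough solutions of the continuity equation is that of DiPerna and Lions \cite{DL}.

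Several ways of measuring the composition in \eqref{sys} have appeared. Lebot \cite{Lebot} propagates $\EE_2^\eps$. Li, Luk\'a\v cov\'a-Medvid'ov\'a, Pokorn\'y and Zatorska \cite{LLPZ} prove weak--strong uniqueness, with pure phases allowed, using the $L^2$ distance of the volume fractions. To do so they derive from the implicit closure a nonlinear equation for the volume fraction of a weak solution. Shifted logarithmic entropies are used in \cite{LLYZ} to analyse a finite volume scheme. Vasseur and Zatorska \cite{VZ} use a weighted distance of mass fractions to prove the stability of measurable equilibria. Our functional agrees with the distance of \cite{LLPZ} up to $O(\eps)$, but its evolution is given by a single linear mass equation.

The low Mach limit of the bi-fluid system is also studied in \cite{LLZ}, for strong solutions near a constant state, and in \cite{LiLi}, for ill-prepared data in critical Besov spaces. For weak solutions and a non-constant limiting volume fraction, the only earlier proof that we know is the one in \cite{Lebot}.

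\subsection{Strategy of the proof}

We keep from \cite{Lebot} the inequality for $\EE_1^\eps$, and the idea of adding a functional of the partial masses whose growth is absorbed by viscosity. Fix a nonnegative $\beta\in C_c^\infty(\R)$ with $\beta(s)=s^2$ for $|s|\le1$. Our second functional is
\begin{equation}\label{def-B}
\BB^\eps=\int_\Omega\beta(z^\eps),\qquad z^\eps=\frac{R_+^\eps}{\rho_+}-\alpha_+ .
\end{equation}

\textit{Step 1: The densities, from the energy alone.} Both $H_+$ and $H_-$ dominate the same quantity $(\sqrt{p^\eps}-\sqrt{C_0})^2$, so the weights $\alpha_\pm^\eps$ add up to one. The energy inequality then gives $\rho_i^\eps-\rho_i=O(\eps)$ in $L^\infty(0,T;L^2)$. This replaces the interpolation estimates, the first Gronwall argument and the continuation argument of \cite{Lebot}.

\textit{Step 2: The closure becomes linear.} By Step 1, $\alpha_i^\eps=R_i^\eps/\rho_i+O(\eps)$. Hence $\BB^\eps$ controls the volume fractions and both partial masses, which replaces the implicit function argument of \cite{Lebot}. Also, $R_+^\eps/\rho_++R_-^\eps/\rho_-$ equals $1+O(\eps)$ and solves the continuity equation, so $\div u^\eps$ tends weakly to zero. Lebot forms this sum after passing to the limit with the Aubin--Lions lemma. Forming it at fixed $\eps$ removes the need for compactness.

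\textit{Step 3: Conclusion.} We apply Gronwall's lemma once, to $\EE_1^\eps+\BB^\eps$.

\medskip
Section~\ref{prelim} fixes the notions of solution and proves the chain rule. Section~\ref{ineq} contains the three basic inequalities, Section~\ref{unif} the uniform estimates, and Section~\ref{strong} the conclusion.

\section{Preliminaries and mathematical setting}\label{prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $[g]_0^t=g(t)-g(0)$. Constants $C$ may depend on $\Omega$, $T$, $\beta$, the physical parameters, the limit solution and the bounds in \eqref{wp}, but not on $\eps$ or $t$.

For $v\in H^1_0(\Omega;\R^3)$ one has $\|\nabla v\|_2^2=\|\div v\|_2^2+\|\operatorname{curl}v\|_2^2$. Hence, with $\nu=\min(\mu,\lambda+2\mu)>0$,
\begin{equation}\label{coer}
\DD(v):=\mu\|\nabla v\|_2^2+(\lambda+\mu)\|\div v\|_2^2\ge\nu\|\nabla v\|_2^2 .
\end{equation}

\subsection{Weak solutions of the bi-fluid system}

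The following is the definition of \cite{Lebot}, without the weak continuity in time, which we do not need. The initial data satisfy $\alpha_{\pm,0}^\eps\in[0,1]$, $0\le\rho_{\pm,0}^\eps\in L^{\gamma_\pm}$, $\sqrt{\rho_0^\eps}\,u_0^\eps\in L^2$ and the two algebraic constraints of \eqref{sys}.

\begin{definition}\label{def-weak}
A weak solution of \eqref{sys} consists of functions $\alpha_\pm^\eps\in[0,1]$, $0\le\rho_\pm^\eps\in L^\infty(0,T;L^{\gamma_\pm})$ and $u^\eps\in L^2(0,T;H^1_0)$, with $\sqrt{\rho^\eps}u^\eps\in L^\infty(0,T;L^2)$, which satisfy the algebraic constraints a.e.\ and the following relations for a.e.\ $t$:
\begin{itemize}
\item for $\phi\in C^\infty([0,T]\times\overline\Omega)$ and $i=+,-$,
\begin{equation}\label{mass}
\Big[\int_\Omega R_i^\eps\phi\Big]_0^t=\II R_i^\eps(\dt\phi+u^\eps\cdot\nabla\phi);
\end{equation}
\item for $\phi\in C_c^\infty([0,T]\times\Omega;\R^3)$,
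\begin{multline}\label{mom}
\Big[\int_\Omega\rho^\eps u^\eps\cdot\phi\Big]_0^t
=\II\Big(\rho^\eps u^\eps\cdot(\dt\phi+u^\eps\cdot\nabla\phi)+\eps^{-2}p^\eps\div\phi\Big)\\
-\II\Big(\mu\nabla u^\eps:\nabla\phi+(\lambda+\mu)\div u^\eps\div\phi\Big);
\end{multline}
\item the energy inequality
\begin{equation}\label{energy}
E^\eps(t)+\int_0^t\DD(u^\eps)\le E^\eps(0).
\end{equation}
\end{itemize}
\end{definition}

\subsection{Strong solutions of the limit system}

\begin{definition}\label{def-strong}
A strong solution of \eqref{lim} is a solution with $0\le\alpha_+\le1$ and
\begin{gather*}
u\in C([0,T];H^3\cap H^1_0),\qquad \dt u\in C([0,T];H^1),\\
\Pi\in L^2(0,T;H^1),\qquad \nabla\rho\in L^\infty(0,T;L^3).
\end{gather*}
\end{definition}

The solutions considered in \cite{Lebot} have these properties, once $\Pi$ is normalized to have mean zero.

The field $u$ is Lipschitz in space, divergence free and zero on $\partial\Omega$. Its flow $X_t$ is therefore bi-Lipschitz and preserves the measure on $\Omega$, and $\alpha_+(t)=\alpha_{+,0}\circ X_t^{-1}$. A change of variables gives
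\begin{equation}\label{mass-lim}
\Big[\int_\Omega\alpha_+\phi\Big]_0^t=\II\alpha_+u\cdot\nabla\phi,\qquad\phi\in C^\infty(\overline\Omega).
\end{equation}
If $\rho_+\ne\rho_-$, then $\alpha_+=(\rho-\rho_-)/(\rho_+-\rho_-)$, so that
\begin{equation}\label{reg-alpha}
\nabla\alpha_+\in L^\infty(0,T;L^3(\Omega)).
\end{equation}
The proof in \cite{Lebot} also uses \eqref{reg-alpha}. When $\rho_+=\rho_-$ (for instance when $C_0=1$), this property does not follow from the regularity of $\rho$. Section~\ref{equal} shows that it is then unnecessary.

\subsection{The chain rule for the continuity equation}

The next lemma is due to DiPerna and Lions \cite{DL}. We include its classical proof for completeness.

\begin{lemma}\label{chain}
Let $v\in L^2(0,T;H^1_0)$, $z,f\in L^2((0,T)\times\Omega)$ and $z(0):=z_0\in L^2(\Omega)$. Suppose that for every $\phi\in C^\infty(\overline\Omega)$ and a.e.\ $t$,
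\[
\Big[\int_\Omega z\phi\Big]_0^t=\II(zv\cdot\nabla\phi+f\phi).
\]
Then, for a.e.\ $t$,
\[
\Big[\int_\Omega\beta(z)\Big]_0^t=\II\Big(\big(\beta(z)-z\beta'(z)\big)\div v+\beta'(z)f\Big).
\]
\end{lemma}

\begin{proof}
Extend all functions by zero to $\R^3$ and write $g_\kappa=g*\eta_\kappa$ for a standard mollification in space. Testing with translates of $\eta_\kappa$ shows that $z_\kappa$ is absolutely continuous in time, starts from $(z_0)_\kappa$, and satisfies
\[
\dt z_\kappa+\div(z_\kappa v)=f_\kappa+r_\kappa,\qquad r_\kappa:=\div(z_\kappa v)-\div\big((zv)_\kappa\big).
\]
At a fixed time,
\[
r_\kappa(x)=z_\kappa(x)\div v(x)+\int z(x-y)\big(v(x)-v(x-y)\big)\cdot\nabla\eta_\kappa(y)\,dy .
\]
Since $\|v-v(\cdot-y)\|_{L^2}\le|y|\,\|\nabla v\|_{L^2}$, we get $\|r_\kappa\|_{L^1}\le C\|z\|_{L^2}\|\nabla v\|_{L^2}$. The commutator $r_\kappa$ tends to zero in $L^1(\R^3)$ if $z\in C_c^\infty$, hence by this bound if $z\in L^2$. By dominated convergence, $r_\kappa\to0$ in $L^1((0,T)\times\R^3)$. Now
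\[
\dt\beta(z_\kappa)+\div(\beta(z_\kappa)v)
=\big(\beta(z_\kappa)-z_\kappa\beta'(z_\kappa)\big)\div v+\beta'(z_\kappa)(f_\kappa+r_\kappa).
\]
Integrate over $(0,t)\times\R^3$ and let $\kappa\to0$, using that $\beta(s)$, $\beta'(s)$ and $s\beta'(s)$ are bounded and Lipschitz.
\end{proof}

\section{Inequalities for the relative entropies}\label{ineq}

We set
\[
w^\eps=u^\eps-u,\qquad P^\eps=\sup_{0\le t\le T}\Big|\II\Pi\div u^\eps\Big| .
\]
Note that $\div w^\eps=\div u^\eps$ and $\|w^\eps\|_6\le C\|\nabla w^\eps\|_2$.

\subsection{The modulated energy}

\begin{proposition}\label{prop-E}
For a.e.\ $t\in(0,T)$,
\[
\EE_1^\eps(t)+\nu\int_0^t\|\nabla w^\eps\|_2^2
\le\EE_1^\eps(0)+P^\eps+C\int_0^t\Big(\EE_1^\eps+\|\rho^\eps-\rho\|_2\|\nabla w^\eps\|_2\Big).
\]
\end{proposition}

\begin{proof}
We may take $\phi=u$ in \eqref{mom} and $\phi=|u|^2/2$ in \eqref{mass}. Indeed, $|u|\le C\operatorname{dist}(x,\partial\Omega)$, so cutting off near $\partial\Omega$ and mollifying gives test fields $\phi_n$ with $\phi_n\to u$ uniformly, $\nabla\phi_n\to\nabla u$ boundedly a.e., and $\dt\phi_n\to\dt u$ in $L^2(0,T;L^6)$. This suffices, because $\rho^\eps$ and $\rho^\eps u^\eps$ lie in $L^2(0,T;L^{3/2})$, while $\rho^\eps|u^\eps|^2$, $p^\eps$ and $\nabla u^\eps$ are integrable.

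We have $\EE_1^\eps=E^\eps-\int_\Omega\rho^\eps u^\eps\cdot u+\frac12\int_\Omega\rho^\eps|u|^2$. Apply \eqref{energy}, \eqref{mom} and \eqref{mass} to these three terms. Since $\div u=0$, the pressure $p^\eps$ disappears, and
\[
[\EE_1^\eps]_0^t+\int_0^t\DD(w^\eps)
\le-\II\rho^\eps w^\eps\cdot(\dot u+w^\eps\cdot\nabla u)-\mu\II\nabla u:\nabla w^\eps,
\]
where $\dot u=\dt u+u\cdot\nabla u$. The momentum equation in \eqref{lim}, multiplied by $w^\eps$, reads
\[
-\mu\int_\Omega\nabla u:\nabla w^\eps=\int_\Omega\rho\,\dot u\cdot w^\eps-\int_\Omega\Pi\div u^\eps .
\]
The right-hand side of the preceding inequality is therefore
\[
-\II\Big(\rho^\eps w^\eps\cdot(w^\eps\cdot\nabla u)+(\rho^\eps-\rho)\,\dot u\cdot w^\eps+\Pi\div u^\eps\Big).
\]
The space integrals of the first two terms are bounded by $2\|\nabla u\|_\infty\EE_1^\eps$ and $\|\rho^\eps-\rho\|_2\|\dot u\|_3\|w^\eps\|_6$. We conclude with \eqref{coer}.
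\end{proof}

\subsection{The truncated quadratic entropy}

\begin{proposition}\label{prop-B}
If \eqref{reg-alpha} holds, then for a.e.\ $t\in(0,T)$,
\[
\BB^\eps(t)\le\BB^\eps(0)+C\int_0^t\|R_+^\eps-R_+\|_2\|\nabla w^\eps\|_2 .
\]
\end{proposition}

\begin{proof}
Divide \eqref{mass} for $i=+$ by $\rho_+$ and subtract \eqref{mass-lim}. Since $\alpha_+w^\eps\in L^2(0,T;H^1_0)$, we obtain, in the sense of Lemma~\ref{chain},
\[
\dt z^\eps+\div(z^\eps u^\eps)=f:=-\alpha_+\div w^\eps-w^\eps\cdot\nabla\alpha_+ .
\]
By \eqref{reg-alpha}, $\|f\|_2+\|\div u^\eps\|_2\le C\|\nabla w^\eps\|_2$. Moreover $|\beta(s)-s\beta'(s)|+|\beta'(s)|\le C|s|$ on $\R$, and $z^\eps=(R_+^\eps-R_+)/\rho_+$. The claim follows from Lemma~\ref{chain} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Control of the densities by the energy}

\begin{proposition}\label{prop-rho}
For $i=+,-$, at $t=0$ and for a.e.\ $t\in(0,T)$,
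\[
\|\rho_i^\eps-\rho_i\|_2^2+\|\rho_i^\eps-\rho_i\|_{\gamma_i}^{\gamma_i}\le C\eps^2E^\eps .
\]
\end{proposition}

\begin{proof}
Let $x=\rho_i^\eps/\rho_i$ and $m=\gamma_i/2\ge1$. By the equality of pressures, $q:=x^m=\sqrt{p^\eps/C_0}$ does not depend on $i$. Bernoulli's inequality $m(x-1)\le q-1$ gives
\[
\frac{\gamma_i-1}{C_0}H_i(\rho_i^\eps|\rho_i)=q^2-1-2m(x-1)\ge(q-1)^2 .
\]
Multiplying by $\alpha_i^\eps$, summing over $i$ and integrating, we find $\|q-1\|_2^2\le C\eps^2E^\eps$. Finally, since $m\ge1$, both $|x-1|$ and $|x-1|^m$ are at most $|x^m-1|=|q-1|$.
\end{proof}

\section{Uniform estimates and weak convergence of the divergence}\label{unif}

From now on we assume \eqref{wp}, and take $\eps$ so small that $\EE_1^\eps(0)\le1$.

\subsection{Uniform bounds}

We have $E^\eps(0)\le2\EE_1^\eps(0)+\|u_0\|_\infty^2\int_\Omega\rho_0^\eps\le C$. By \eqref{coer}, \eqref{energy} and Proposition~\ref{prop-rho},
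\begin{equation}\label{bounds}
\|u^\eps\|_{L^2(0,T;H^1_0)}\le C,\qquad
\|\rho_i^\eps-\rho_i\|_2\le C\eps,\qquad
\|\rho_i^\eps-\rho_i\|_{\gamma_i}\le C\eps^{2/\gamma_i},
\end{equation}
the last two bounds holding at $t=0$ and for a.e.\ $t$. This proves the first convergence in Theorem~\ref{main}. Since $R_i^\eps-\rho_i\alpha_i^\eps=\alpha_i^\eps(\rho_i^\eps-\rho_i)$, it also gives
\begin{equation}\label{linear}
\Big\|\frac{R_i^\eps}{\rho_i}-\alpha_i^\eps\Big\|_2\le C\eps,\qquad i=+,-.
\end{equation}
As $|\alpha_+^\eps-\alpha_+|\le1$ and $\beta$ is Lipschitz, \eqref{linear} implies
\begin{equation}\label{alpha}
\|\alpha_\pm^\eps-\alpha_\pm\|_2^2=\int_\Omega\beta(\alpha_+^\eps-\alpha_+)\le\BB^\eps+C\eps .
\end{equation}
Using \eqref{linear} once more, we get
\begin{equation}\label{R}
\|R_\pm^\eps-R_\pm\|_2^2+\|\rho^\eps-\rho\|_2^2\le C(\BB^\eps+\eps).
\end{equation}

\subsection{Weak convergence of the divergence}

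\begin{lemma}\label{lem-P}
$P^\eps\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $\sigma^\eps=R_+^\eps/\rho_++R_-^\eps/\rho_--1$, so that $\|\sigma^\eps\|_2\le C\eps$ by \eqref{linear}. Divide \eqref{mass} by $\rho_i$ and sum over $i$. For $\phi\in C^\infty([0,T]\times\overline\Omega)$ this gives
\[
\II\phi\div u^\eps=\II\sigma^\eps(\dt\phi+u^\eps\cdot\nabla\phi)-\Big[\int_\Omega\sigma^\eps\phi\Big]_0^t .
\]
By \eqref{bounds}, the left-hand side is at most $C_\phi\,\eps$ in absolute value for a.e.\ $t$, hence for all $t$ by continuity. Therefore
\[
P^\eps\le C_\phi\,\eps+C\|\Pi-\phi\|_{L^2((0,T)\times\Omega)} .
\]
Let $\eps\to0$, and then $\phi\to\Pi$ in $L^2((0,T)\times\Omega)$.
\end{proof}

\section{Strong convergences}\label{strong}

\subsection{End of the proof of Theorem~\ref{main}}

From $\ln y\ge1-1/y$ with $y=\sqrt{a/b}$ we get $a\ln(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$. By the Cauchy--Schwarz inequality and \eqref{wp},
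\begin{equation}\label{init}
\|R_{+,0}^\eps-R_{+,0}\|_1\le C\,\EE_2^\eps(0)^{1/2}\to0 .
\end{equation}
Since $\beta(s)\le C|s|$, it follows that $\BB^\eps(0)\to0$.

Suppose that \eqref{reg-alpha} holds, as it does whenever $\rho_+\ne\rho_-$. Add the inequalities of Propositions~\ref{prop-E} and~\ref{prop-B}, and use Young's inequality and \eqref{R}. For a.e.\ $t$,
\[
(\EE_1^\eps+\BB^\eps)(t)+\frac\nu2\int_0^t\|\nabla w^\eps\|_2^2
\le\delta^\eps+C\int_0^t(\EE_1^\eps+\BB^\eps),
\]
where $\delta^\eps=\EE_1^\eps(0)+\BB^\eps(0)+P^\eps+C\eps$. By Lemma~\ref{lem-P}, $\delta^\eps\to0$. Gronwall's lemma yields
\[
\|\EE_1^\eps+\BB^\eps\|_{L^\infty(0,T)}+\int_0^T\|\nabla w^\eps\|_2^2\le C\delta^\eps\to0 .
\]
This gives the last two convergences of Theorem~\ref{main}. The second and third follow from \eqref{alpha} and \eqref{R}.

\subsection{The case of equal limit densities}\label{equal}

It remains to treat $\rho_+=\rho_-$ without \eqref{reg-alpha}. In this case \eqref{linear} gives $\|\rho^\eps-\rho\|_2\le C\eps$. Proposition~\ref{prop-E}, Lemma~\ref{lem-P} and Gronwall's lemma then already show that $\EE_1^\eps\to0$ in $L^\infty(0,T)$ and $w^\eps\to0$ in $L^2(0,T;H^1_0)$.

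Take $a_0\in C^\infty(\overline\Omega;[0,1])$ and set $a(t)=a_0\circ X_t^{-1}$. Since $\rho$ does not depend on the volume fraction, $(a,u,\Pi)$ is also a strong solution, and $\nabla a$ is bounded. Proposition~\ref{prop-B} and \eqref{alpha}, with $a$ in place of $\alpha_+$, give
\[
\|(\alpha_+^\eps-a)(t)\|_2^2\le\int_\Omega\beta\Big(\frac{R_{+,0}^\eps}{\rho_+}-a_0\Big)+C_a\int_0^T\|\nabla w^\eps\|_2+C\eps .
\]
By \eqref{init}, the right-hand side tends to $\|\alpha_{+,0}-a_0\|_2^2$. As $X_t$ preserves measure, $\|(\alpha_+-a)(t)\|_2=\|\alpha_{+,0}-a_0\|_2$. Hence
\[
\limsup_{\eps\to0}\|\alpha_+^\eps-\alpha_+\|_{L^\infty(0,T;L^2)}\le2\|\alpha_{+,0}-a_0\|_2,
\]
which can be made arbitrarily small. The convergence of $R_\pm^\eps$ follows from \eqref{linear}, and Theorem~\ref{main} is proved. \qed

\end{document}
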